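\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\A{\mathscr{A}}
\def\X{\mathscr{X}}
\def\D{\mathscr{D}}
\def\P{\mathcal{P}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Var{\operatorname{Var}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Random Utility with Aggregation without Richness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao, Saito, and Sandroni (2025) characterize random utility (RU) with aggregation by two axioms, assuming a rich set of underlying alternatives. We drop that assumption and determine, up to constant factors, how much the axioms miss. Suppose there are $N$ atomic aggregates and a fixed number of non-atomic ones, the smallest of which contains $n$ underlying alternatives. The largest mean squared distance from a dataset satisfying the axioms to the RU-rational set is of order $(\frac1n-\frac1{N+1})_+$, over the whole range of $n$ and $N$. In particular, we obtain the exact richness that the characterization requires. In total variation, an outside option with $o(N)$ underlying alternatives is asymptotically no better in the worst case than one with two.
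\end{abstract}

\section{Introduction}

A demand study typically lists some products individually and pools the remaining goods into categories, such as an outside option. Consumers rank the goods themselves, and the goods available within a category can change from market to market. \citet{LSS}, henceforth LSS, ask what random utility maximization implies for the resulting market shares.

Their answer consists of two axioms. Choice among the listed products must be consistent with random utility, and adding pooled categories to a menu of listed products cannot raise the share of any of those products. These axioms are sufficient under a Richness assumption, which lets each category contain more goods than there are listed products.

With detailed product data, this assumption can fail. A study may list hundreds of products while its outside option covers a dozen activities. Random utility then has further implications, and the question is how large they are. This paper answers that question for every size of the categories.

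\subsection{Preview of theoretical results}

Let $N$ be the number of listed products, $K$ the number of pooled categories, and $n$ the size of the smallest category. Define the \emph{gap} as the largest mean squared distance from a dataset satisfying the two axioms to the set of RU-rational datasets. Theorem~\ref{thm:main} shows that, for fixed $K$, the gap is of order
\[
\Big(\frac1n-\frac1{N+1}\Big)_+ .
\]
The constants depend on neither $n$ nor $N$. The characterization of LSS is the case in which this expression vanishes.

Below the threshold, LSS bound the gap above by $1/(n-1)$ and give no quantitative lower bound. Our theorem shows that their rate is optimal for $n\le N/2$ and is too large as $n/N$ approaches one. At $n=N$, the true order is $1/N^2$ rather than $1/N$.

We also show that the smallness of the gap depends on the norm. Two underlying alternatives always suffice to come within total variation distance $1/4$ on every menu. By Theorem~\ref{thm:tv}, $o(N)$ alternatives cannot improve this constant, even on average over the menus containing the outside option.

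\subsection{Related Literature}

The model and the axioms are due to LSS. Their Theorems 3.1 and 3.5 give the characterization when there are at least $(N+K)^2$ underlying alternatives. For $K=1$, their Theorem 3.3 identifies the threshold $n=N+1$, and their Theorem 3.4 gives the bound $1/(n-1)$. For general $K$, their online appendix extends this bound and places the threshold at $N+1$ or $N+2$. Settling that last point is a small step; our main contribution is the sharp rate below the threshold. Both ways of placing underlying alternatives in our Lemma~\ref{lem:implement} come from their constructions. \citet{KSS} study the related problem in which the composition of the outside option is fixed.

The rate $1/n$ comes from Maurey's sampling argument \citep{Pisier}. \citet{FJS} and \citet{CKT} use sampling to compress random utility models. Lower bounds for approximate Carath\'eodory problems, such as those of \citet{MPVW}, restrict the number of points in a mixture. They do not apply here, because a model with a small outside option may still use arbitrarily many rankings.

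Our lower bound borrows an idea from group testing. \citet{Aldridge} shows that individual testing is optimal in the linear regime by removing the individually tested items and proving that the remaining tests are inefficient. \citet{AJM} use entropy to measure that inefficiency. We make a similar division. The problem is different, however: the logical ``or'' occurs here in decoding rather than encoding, errors are allowed, and the analogue of the test design varies with the menu.

\section{Setup}

The finite set $\A$ of aggregates is partitioned into $N\ge1$ atomic aggregates $\A_A$ and $K\ge1$ non-atomic aggregates $\A_N$. Let $\X$ be a finite set of underlying alternatives. An \emph{aggregation correspondence} $X$ assigns pairwise disjoint sets $X(a)\subseteq\X$ to the aggregates, with $|X(a)|=1$ on $\A_A$ and $|X(a)|\ge2$ on $\A_N$. We assume that one exists, and we identify an atomic aggregate with its underlying alternative.

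\subsection{Datasets and RU-rationality}

The set of menus is $\D=2^{\A}\setminus\{\emptyset\}$. A dataset $\rho$ gives a probability distribution $\rho(A,\cdot)$ on each $A\in\D$. We write $\|\rho-\rho'\|^2=\sum_{a\in A\in\D}[\rho(A,a)-\rho'(A,a)]^2$.

\begin{definition}
A dataset $\rho$ is RU-rational given $X$ if there are a distribution $\mu$ over rankings of $\X$ and, for each menu $A$, a distribution $\lambda_A$ over profiles $(S_b)_{b\in A}$ of nonempty sets $S_b\subseteq X(b)$, with the following property. When a ranking and a profile are drawn independently from $\mu$ and $\lambda_A$, the best element of $\bigcup_{b\in A}S_b$ lies in $S_a$ with probability $\rho(A,a)$, for each $a\in A$.
\end{definition}

Let $RU(X)$ be the set of these datasets. Let $RU(\X)$ be its union over all aggregation correspondences into $\X$.

\begin{definition}
Let $\P$ be the set of datasets satisfying the following axioms.
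\begin{itemize}
\item[(i)] (Limited Monotonicity) $\rho(D\cup E,y)\le\rho(D,y)$ whenever $y\in D\subseteq\A_A$ and $E\subseteq\A_N$.
\item[(ii)] (Partial RU-rationality) On subsets of $\A_A$, $\rho$ is generated by a distribution over rankings of $\A_A$.
\end{itemize}
\end{definition}

Every RU-rational dataset belongs to $\P$. For $\mathcal R\subseteq\P$, define the gap
\[
\Gamma(\mathcal R)=\sup_{\rho\in\P}\ \inf_{\rho'\in\mathcal R}\frac{\|\rho-\rho'\|^2}{|\D|}.
\]
This is the measure of approximation used by LSS.

\section{Characterization}

Our main theorem covers both known and unknown aggregation correspondences.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let either
\begin{itemize}
\item[(a)] $\mathcal R=RU(X)$ and $n=\min_{a\in\A_N}|X(a)|$, or
\item[(b)] $\mathcal R=RU(\X)$ and $n=\lfloor(|\X|-N)/K\rfloor$.
\end{itemize}
If $n\ge N+1$, then $\mathcal R=\P$. If $2\le n\le N$, then
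\[
c\,2^{-K}\Big(\frac1n-\frac1{N+1}\Big)\ \le\ \Gamma(\mathcal R)\ \le\ C\Big(\frac1n-\frac1{N+1}\Big).
\]
\end{theorem}

\begin{corollary}
Limited Monotonicity and Partial RU-rationality characterize $RU(\X)$ if and only if $|\X|\ge N+K(N+1)$.
\end{corollary}

The proof is in the appendix. For the upper bound, suppose that the categories are $k$ alternatives short of the threshold. We merge $k$ random pairs of unpopular products, so that each pair needs only one alternative from each category. Simply deleting $k$ products could shift a share of order $k/N$ to a single competitor, at a squared cost of $k^2/N^2$. Random merging reduces this cost to order $k/N^2$.

For the lower bound, consider a fallback product $f$ and many niche products. Each niche product has its own customers, whose second choice is $f$. When a category is added, it attracts every consumer who was buying a niche product and nobody who was buying $f$. Its composition must therefore reveal which niche products are on the menu.

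This suggests that each niche product needs its own underlying alternative. The difficulty is to prove this against models that fit only approximately. Such models can change the distribution of preferences, and they can choose where to make errors. We show that, in a model with small error and too few alternatives, almost every niche product is tracked by an alternative that is available essentially when that product is.

\begin{remark}
The theorem determines the order of the gap for each fixed $K$. We do not determine its leading constant or its dependence on $K$. Nor do we axiomatize $RU(X)$ below the threshold, where LSS show that it is not convex.
\end{remark}

\subsection{Total variation}

The Euclidean norm gives little weight to an error that is spread over many products. Total variation does not discount such errors. Write $d_A(\rho,\rho')=\frac12\sum_{a\in A}|\rho(A,a)-\rho'(A,a)|$.

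\begin{theorem}\label{thm:tv}
Let $\A_N=\{a_0\}$.
\begin{itemize}
\item[(i)] For every $X$ and every $\rho\in\P$, some $\rho'\in RU(X)$ agrees with $\rho$ on atomic menus and satisfies $d_A(\rho,\rho')\le1/4$ for all $A$.
\item[(ii)] For every $\varepsilon>0$ there is $\gamma>0$ such that, if $|X(a_0)|\le\gamma N$, then some $\rho\in\P$ satisfies
\[
\frac1{2^N-1}\sum_{\emptyset\ne D\subseteq\A_A}d_{D\cup\{a_0\}}(\rho,\rho')\ \ge\ \frac14-\varepsilon
\qquad\text{for all }\rho'\in RU(X).
\]
\end{itemize}
\end{theorem}

Thus the Euclidean gap can tend to zero while a quarter of the market remains misallocated on the average menu containing the outside option.

\section{Summary}

The two axioms of LSS characterize RU-rationality exactly when each non-atomic aggregate has more underlying alternatives than there are atomic aggregates. Below this threshold, for a fixed number of non-atomic aggregates, the axioms miss a mean squared distance of order $1/n-1/(N+1)$. In total variation, the worst-case error remains near $1/4$ as long as the outside option is small relative to the list of products.

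\appendix
\section{Proofs}

Throughout, $c$ and $C$ denote positive absolute constants whose values may change between occurrences. We often write $A\cup a$ for $A\cup\{a\}$.

\subsection{Proof of Theorem \ref{thm:main}: the upper bound}

It suffices to consider an $X$ with $|X(a)|\ge n$ for every $a\in\A_N$, since such an $X$ exists in case (b) as well. For a random utility model $p$ on $\A_A$, let $p(D)$ be its vector of choice probabilities on $D$, with $p(\emptyset)=0$.

\begin{lemma}\label{lem:implement}
Let $1\le r\le n-1$. Let $p'$ be generated by a distribution over rankings of $\A_A$ such that either
\begin{itemize}
\item[(a)] its support contains at most $r$ rankings, or
\item[(b)] a fixed set $Y_0$ occupies the first $r$ places of every ranking in its support.
\end{itemize}
In case (b), call $D\subseteq\A_A$ exceptional if it is nonempty and misses $Y_0$. In case (a), no set is exceptional.

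The distribution extends to rankings of $\X$ so that the following holds. For every nonexceptional $D$ and nonempty $E\subseteq\A_N$, every distribution $q$ on $D\cup E$ with $q_y\le p'(D,y)$ for all $y\in D$ is generated by some $\lambda_{D\cup E}$.
\end{lemma}

\begin{proof}
In each $X(a)$, $a\in\A_N$, choose distinct elements $x^a_0,\dots,x^a_r$. Rank the elements $x^a_0$ at the bottom. In case (a), put the elements $x^a_i$ at the top of the $i$th ranking and below $\A_A$ in the other rankings. In case (b), put the elements $x_i^a$ in a block immediately above the $i$th member of a fixed enumeration of $Y_0$.

Let $D$ be nonempty and nonexceptional, and let $T\subseteq D$ and $a\in E$. In case (a), take the indices $i$ for which the $i$th ranking chooses a member of $T$ from $D$. In case (b), take the indices of the members of $T\cap Y_0$. Let $S_a$ consist of $x_0^a$ and the corresponding $x_i^a$, and let $S_b=\{x_0^b\}$ for $b\in E\setminus\{a\}$. This profile diverts exactly the buyers of $T$, and sends them to $a$.

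Now draw $T$ so that each $y$ with $p'(D,y)>0$ belongs to it with probability $1-q_y/p'(D,y)$. Independently draw $a\in E$ with probability proportional to $q_a$, or arbitrarily if these all vanish. This generates $q$. If $D=\emptyset$, draw $a$ from $q$ and use $S_a=\{x_1^a\}$ and $S_b=\{x_0^b\}$ for $b\neq a$.
\end{proof}

\begin{lemma}\label{lem:adjust}
Let $p,p'$ be probability vectors and let $0\le q\le p$. There is $q'$ with $0\le q'\le p'$, $\sum_yq'_y=\sum_yq_y$, and $|q'_y-q_y|\le|p'_y-p_y|$ for every $y$.
\end{lemma}

\begin{proof}
Put $q^-_y=\min\{q_y,p'_y\}$ and $q^+_y=q^-_y+(p'_y-p_y)_+$. Both vectors satisfy the required coordinatewise bounds. We have $\sum q^-_y\le\sum q_y$. Since $q^-_y\ge q_y-(p_y-p'_y)_+$ and $\sum p_y=\sum p'_y$, we also have $\sum q^+_y\ge\sum q_y$. Take the appropriate convex combination.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $1\le k\le N/4$. For every random utility model $p$ on $\A_A$, there is $p'$ as in Lemma~\ref{lem:implement}(b), with $r=N-k$, such that for a uniformly random $D\subseteq\A_A$,
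\[
\Ex\big[\|p(D)-p'(D)\|^2\,1\{D\cap Y_0\ne\emptyset\}\big]\le Ck/N^2 .
\]
\end{lemma}

\begin{proof}
Let $\sigma,\tau$ be independent rankings drawn from a distribution generating $p$, written as lists with the best element first. Define
\[
w_y=\sum_{i=1}^N2^{-i/4}\,\Pr(y\in\{\sigma_1,\dots,\sigma_i\}).
\]
Then $\sum_yw_y\le\sum_{i\ge1}i2^{-i/4}\le C$. Hence there is a set $L$ with $|L|\ge N/2$ on which $w_y\le C/N$.

Choose $k$ disjoint ordered pairs $(u,v)$ uniformly at random from $L$. Let $\phi$ send each $u$ to its partner $v$ and fix all other elements. Put $Y_0=\phi(\A_A)$. Order $Y_0$ by first appearance in the list $\phi\sigma$, and put the other elements below it. This defines $p'$.

For any list $\sigma$, let $e(\sigma,D)$ be the unit vector of its first entry in $D$, or zero if there is none. If $D$ meets $Y_0$, then $p'(D)=\Ex_\sigma e(\phi\sigma,D)$. Let $\kappa_{ij}(\sigma,\tau)$ be the probability, over $D$, that the first entries of the two lists in $D$ occur at positions $i$ and $j$ and are equal. The expectation in the lemma is at most
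\begin{align*}
&\Ex_D\big\|\Ex_\sigma[e(\sigma,D)-e(\phi\sigma,D)]\big\|^2\\
&\qquad=\Ex_{\sigma,\tau}\sum_{i,j}\big[\kappa_{ij}(\sigma,\tau)-\kappa_{ij}(\phi\sigma,\tau)-\kappa_{ij}(\sigma,\phi\tau)+\kappa_{ij}(\phi\sigma,\phi\tau)\big].
\end{align*}
Each $\kappa_{ij}$ depends only on the pattern of equalities among the entries of the two prefixes, of lengths $i$ and $j$. The bracket therefore vanishes unless a chosen pair meets both prefixes or is contained in one of them.

A prefix of length $i$ has at least $i/2$ distinct entries after applying $\phi$. So the bracket is always at most $2\cdot2^{-(i+j)/4}$. Pairs meeting both prefixes contribute at most $2\sum_{(u,v)}(w_u+w_v)^2\le Ck/N^2$. Over the random pairing, a given prefix of length $i$ contains a pair with probability at most $k\binom i2/\binom{|L|}2\le8ki^2/N^2$. Summing over $i$ and $j$, these pairs contribute at most $Ck/N^2$ in expectation. Some pairing thus has the required property.
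\end{proof}

Now let $\rho\in\P$ have atomic part $p$, and let $p'$ be as in Lemma~\ref{lem:implement}. On each menu $D\cup E$ with $D$ nonexceptional, keep the non-atomic shares of $\rho$ and adjust the atomic shares by Lemma~\ref{lem:adjust}. Limited Monotonicity supplies the hypothesis $q\le p$. On the other menus the squared error is at most $2$. We obtain $\rho'\in RU(X)$ with
\begin{equation}\label{eq:upper}
\frac{\|\rho-\rho'\|^2}{|\D|}\le2\,\Ex\big[\|p(D)-p'(D)\|^2\,1\{D\text{ nonexceptional}\}\big]+4\,\Pr(D\text{ exceptional}).
\end{equation}
If $n\ge N+1$, take $p'=p$ and $Y_0=\A_A$. Then $\rho'=\rho$.

Otherwise put $k=N+1-n$, so that $\frac1n-\frac1{N+1}=\frac{k}{n(N+1)}$. If $k\le N/4$, Lemma~\ref{lem:merge} bounds \eqref{eq:upper} by $Ck/N^2+4\cdot2^{-3N/4}\le Ck/(n(N+1))$. If $k>N/4$, let $p'$ be the empirical model of $n-1$ independent rankings drawn from a distribution generating $p$. Its expected squared error on each $D$ is at most $1/(n-1)$. For some sample, \eqref{eq:upper} is therefore at most $2/(n-1)\le Ck/(n(N+1))$. \qed

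\subsection{The datasets for the lower bound}\label{sec:data}

Fix $m$ with $2\le m\le N-1$. Choose $f\in\A_A$ and $Y\subseteq\A_A\setminus\{f\}$ with $|Y|=m$, and let $O=\A_A\setminus(Y\cup\{f\})$. On atomic menus, let $\rho$ be generated by the following population. Half of the consumers rank $f$ first. For each $y\in Y$, a fraction $1/(2m)$ rank $y$ first and $f$ second. The remaining comparisons are arbitrary.

For $D\subseteq Y$ and $D_0\subseteq O$, write $F=D\cup D_0\cup\{f\}$. For every $a\in\A_N$, set
\[
\rho(F\cup a,f)=\rho(F,f)=1-\frac{|D|}{2m},\qquad \rho(F\cup a,a)=\frac{|D|}{2m}.
\]
On every other menu containing an atomic aggregate, the non-atomic aggregates get zero share and leave the atomic shares unchanged. On menus without atomic aggregates, choice is uniform.

When $m=N-1$, we also use a variant $\rho^*$. Fix distinct $y_1,y_2\in Y$. Set $\rho^*(F\cup a,a)=1$ for every $a\in\A_N$ whenever $y_1,y_2\in D$, and set $\rho^*=\rho$ on all other menus. Both datasets belong to $\P$.

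Take either dataset as the target. Let $(\mu,\lambda)$ rationalize some $\rho'\in RU(X)$, and let $\delta$ be the squared distance from $\rho'$ to the target divided by $|\D|$. Fix $a\in\A_N$ and put $J=X(a)$. We measure sets of rankings by $\nu=2m\mu$, which we call their \emph{mass}.

Let $F^-=F\setminus\{f\}$ if this set is nonempty, and $F^-=\{f\}$ otherwise. The target gives $a$ zero share in $F^-\cup a$. Let $\E(D)$ be $(2m)^2$ times the total squared error of $\rho'$ on the menus $F$, $F\cup a$, and $F^-\cup a$. As the $2^{N-1}$ pairs $(D,D_0)$ vary, each menu is counted at most twice. We can therefore fix $D_0$ so that, for a uniformly random $D\subseteq Y$,
\begin{equation}\label{eq:scale}
\E:=\Ex\,\E(D)\le2^{K+4}m^2\delta .
\end{equation}
The bits $b_y=1\{y\in D\}$ are independent and fair. We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

Let $\Omega$ be the set of rankings in which some element of $Y$, but no element of $D_0$, is above $f$. For $\omega\in\Omega$, its \emph{type} $t_\omega$ is the lowest element of $Y$ above $f$. Let $P_\omega$ be the set of elements of $Y$ above $t_\omega$, and let $B_\omega$ be the set of elements of $J$ above $f$. Call $\omega$ \emph{active} if $P_\omega\cap D=\emptyset$, and let $I_\omega$ be the indicator of this event. Define
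\begin{gather*}
\pi_\omega=\nu_\omega\Ex I_\omega,\qquad
\ell_y=\sum_{\omega:\,t_\omega=y}\nu_\omega I_\omega,\qquad
u_y=\sum_{\omega:\,y\in P_\omega}\nu_\omega\prod_{z\in P_\omega\setminus\{y\}}(1-b_z),\\
\Phi(\Omega')=\sum_{\omega\in\Omega'}\nu_\omega(1-b_{t_\omega})(I_\omega-\Ex I_\omega)\qquad\text{for }\Omega'\subseteq\Omega .
\end{gather*}

\begin{lemma}\label{lem:moments}
The following bounds hold.
\begin{itemize}
\item[(i)] $\sum_i\|\Phi(\Omega_i)\|_2^2\le C\E$ for any disjoint subsets $\Omega_i$ of $\Omega$.
\item[(ii)] If, for each $y$, $\beta_y$ is the active mass of a fixed set of rankings of type $y$, then $\sum_y\Var\beta_y\le C\E$.
\item[(iii)] $\sum_y\Ex(\ell_y-1)^2+\sum_y\Ex u_y^2\le C\E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_0$ be the mass of rankings with $f$ above all of $Y\cup D_0$. Put
\[
g=2m\rho'(F,f)=g_0+\sum_y(1-b_y)\ell_y,\qquad g^*=2m\rho(F,f)=m+\sum_y(1-b_y).
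\]
Then $\|g-g^*\|_2^2\le\E$. Next put $w_y=2m\rho'(F\cup y,y)$. This variable does not depend on $b_y$, so $\sum_y\Ex(w_y-1)^2\le2\E$. Every ranking counted in $\ell_y$ or $u_y$ chooses $y$ from $F\cup y$, and no ranking is counted in both. Hence
\begin{equation}\label{eq:w}
w_y\ge\ell_y+u_y .
\end{equation}

Let $\chi_y=1-2b_y$ and $\alpha_y=2\,\Ex[\chi_y(g-g^*)]$. Bessel's inequality gives $\sum_y\alpha_y^2\le4\E$. Since $\Ex u_y=2\pi\{\omega:y\in P_\omega\}$, direct computation gives
\[
\alpha_y=\Ex\ell_y+\tfrac12\Ex u_y-1 .
\]
By \eqref{eq:w}, $0\le\frac12\Ex u_y\le\Ex w_y-1-\alpha_y$. It follows that $\sum_y(\Ex u_y)^2\le C\E$ and $\sum_y(\Ex\ell_y-1)^2\le C\E$. The identity
\[
\Phi(\Omega)=(g-g^*)-\Ex(g-g^*)-\tfrac12\sum_y\chi_y(\Ex\ell_y-1)
\]
now gives $\|\Phi(\Omega)\|_2^2\le C\E$.

The functions $\chi_Q=\prod_{z\in Q}\chi_z$ are orthonormal, and
\[
(1-b_{t_\omega})(I_\omega-\Ex I_\omega)=2^{-|P_\omega|-1}(1+\chi_{t_\omega})\sum_{\emptyset\ne Q\subseteq P_\omega}\chi_Q
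\]
is a nonnegative combination of them. Any two summands of $\Phi(\Omega)$ therefore have a nonnegative inner product, which proves (i).

If $\Omega'$ consists of rankings of type $y$ and has active mass $\beta_y$, then $\|\Phi(\Omega')\|_2^2=\frac12\Var\beta_y$. This proves (ii), and hence the bound on $\ell_y$ in (iii). The bound on $u_y$ follows from $0\le u_y\le(w_y-1)-(\ell_y-1)$.
\end{proof}

Say that $S\subseteq J$ \emph{beats} a set in a ranking if some element of $S$ is above every element of that set. A ranking is \emph{misassigned} at $(D,S)$ in either of two cases:
\begin{itemize}
\item $f$ is best in $F$, and $S$ beats $F$;
\item $f$ is not best in $F$, and $S$ does not beat $F$.
\end{itemize}
Let $M(D,S)$ be the misassigned mass. Given $D$, draw $S\subseteq J$ according to $\lambda_{F\cup a}$. Then
\[
\Ex[M\mid D]=2m\big[\rho'(F,f)-\rho'(F\cup a,f)\big]+2m\big[1-\rho'(F\cup a,f)-\rho'(F\cup a,a)\big].
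\]
Both brackets vanish if $\rho'$ is replaced by $\rho$. Thus, whenever the target agrees with $\rho$ on $F\cup a$,
\begin{equation}\label{eq:M}
\Ex[M\mid D]\le4\sqrt{\E(D)} .
\end{equation}

\subsection{The cost of each missing alternative}

\begin{lemma}\label{lem:main}
If the target is $\rho$ and $|J|<m$, then $\E\ge c(m-|J|)$.
\end{lemma}

\begin{proof}
Put $\M=\Ex M(D,S)$, $\Lambda=\M+\E$, and $s_j=1\{j\in S\}$. We show that
\begin{equation}\label{eq:goal}
m-|J|\le C\Lambda .
\end{equation}
This suffices, because $\M\le4\sqrt\E$ by \eqref{eq:M} and $m-|J|\ge1$.

\step{Step 1: Order the types.} For every nonempty $Y'\subseteq Y$, Lemma~\ref{lem:moments}(iii) gives
\[
\sum_{y\in Y'}\pi\{\omega:t_\omega=y,\ P_\omega\cap Y'\ne\emptyset\}\le\frac12\sum_{z\in Y'}\Ex u_z\le C\sqrt{|Y'|\E}.
\]
Starting with $Y'=Y$, choose a $y$ minimizing the summand on the left. Discard the rankings in that summand, place $y$ next in the order, and remove it from $Y'$. Repeat until $Y'$ is empty. For every retained ranking, all of $P_\omega$ precedes $t_\omega$. In the rest of this proof, we consider only retained rankings.

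Let $\ell_y^*$ be the active mass of retained rankings of type $y$. The discarded $\pi$-measure at a stage exceeds $1/4$ only if $|Y'|\le C\E$. Also, at most $C\E$ types have $\Ex\ell_y<3/4$. So $\Ex\ell^*_y\ge1/2$ for all but at most $C\E$ types. Chebyshev's inequality and Lemma~\ref{lem:moments}(ii) give
\begin{equation}\label{eq:theta}
\sum_y\theta_y\le C\E,\qquad\text{where }\theta_y=\Pr(\ell_y^*<1/4).
\end{equation}

\step{Step 2: Classify the elements of $J$.} Say that $j$ \emph{tracks} $y$ if $\Pr(s_j\ne b_y)\le1/8$. An element tracks at most one type, since two different bits disagree with probability $1/2$. Let $Z$ be the set of tracked types. For each $z\in Z$, choose one element $x_z$ tracking it, and put
\[
\epsilon_z=\Pr(s_{x_z}\ne b_z),\qquad R=\sum_{z\in Z}\epsilon_z .
\]
Let $G=Y\setminus Z$, $J'=J\setminus\{x_z:z\in Z\}$, and $n'=|J'|$. Then $|G|-n'=m-|J|>0$.

Let $J_1$ consist of the elements of $J'$ that track no type and satisfy $\Pr(s_j=1)\ge7/16$. Let $J_2=J'\setminus J_1$. For $j\in J_1$ and every $y$,
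\begin{equation}\label{eq:J1}
\Pr(s_j=1,b_y=0)=\tfrac12\big[\Pr(s_j\ne b_y)+\Pr(s_j=1)-\tfrac12\big]\ge\tfrac1{32}.
\end{equation}

\step{Step 3: Bound the interference between types.} Call $\omega$ \emph{irregular} if $B_\omega$ contains an element of $J_1$, or an element $x_z$ with $z\notin P_\omega\cup\{t_\omega\}$. Assign each irregular ranking to one such element $j$. This gives disjoint sets $\Omega_j$. Put
\[
V_j=\sum_{\omega\in\Omega_j}\nu_\omega(1-b_{t_\omega})I_\omega=\sum_{\omega\in\Omega_j}\pi_\omega(1-b_{t_\omega})+\Phi(\Omega_j).
\]
If $s_j=1$, every ranking counted in $V_j$ is misassigned. Hence $\sum_j\Ex[s_jV_j]\le\M$.

For $j\in J_1$, \eqref{eq:J1} gives
\[
\Ex[s_jV_j]\ge\tfrac1{32}\pi(\Omega_j)-\|\Phi(\Omega_j)\|_2 .
\]
For $j=x_z$, the variable $V_j$ does not depend on $b_z$, so $\Ex[b_zV_j]=\pi(\Omega_j)/4$. By Cauchy--Schwarz,
\[
\Ex[1\{s_j\ne b_z\}V_j]\le\epsilon_z\pi(\Omega_j)+\sqrt{\epsilon_z}\,\|\Phi(\Omega_j)\|_2 .
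\]
Since $\epsilon_z\le1/8$, we obtain
\[
\Ex[s_jV_j]\ge\tfrac18\pi(\Omega_j)-\sqrt{\epsilon_z}\,\|\Phi(\Omega_j)\|_2 .
\]
Sum over $j$, and apply Cauchy--Schwarz and Lemma~\ref{lem:moments}(i). The expected active mass of irregular rankings is
\[
\sum_j\pi(\Omega_j)\le32\M+C\sqrt{(n'+R)\E}.
\]

Call an active ranking \emph{spoiled} if it is misassigned, or irregular, or $s_{x_z}=1$ for some $z\in P_\omega\cap Z$. In the last case $b_z=0$. The expected mass in that case is thus at most
\[
\sum_{z\in Z}\Ex[1\{s_{x_z}\ne b_z\}u_z]\le\sum_{z\in Z}\sqrt{\epsilon_z}\,\|u_z\|_2\le C\sqrt{R\E}.
\]
Writing $d_y$ for the spoiled mass of type $y$, we conclude that
\begin{equation}\label{eq:Delta}
\Delta:=\sum_y\Ex d_y\le C\Big(\M+\sqrt{(n'+R)\E}\Big).
\end{equation}
An active, unspoiled ranking of type $y$ has two properties. First, $B_\omega\cap S\ne\emptyset$ if and only if $b_y=1$. Second, $B_\omega\cap S\subseteq J_2\cup\{x_y\}$, where $x_y$ is omitted if $y\in G$.

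\step{Step 4: Guess each bit from $U=S\cap J_2$.} Let $v_y$ be the active mass of type $y$ with $B_\omega\cap U\ne\emptyset$, and put $\hat b_y=1\{v_y\ge1/8\}$. By Step 1, $\hat b_y$ is a function of $U$ and the bits preceding $y$. If $b_y=0$, then $v_y\le d_y$. Hence
\begin{equation}\label{eq:fp}
\Pr(\hat b_y=1,b_y=0)\le8\,\Ex d_y .
\end{equation}
For $y\in Z$, let $\beta_y$ be the active mass of type $y$ with $x_y\in B_\omega$. Define the event
\[
W_y=\{b_y=1,\ s_{x_y}\beta_y\le1/16\}\ \text{ for }y\in Z,\qquad W_y=\{b_y=1\}\ \text{ for }y\in G .
\]
On $W_y$, the two properties in Step 3 give $v_y\ge\ell_y^*-d_y-1/16$. Therefore
\begin{equation}\label{eq:fn}
\Pr(W_y\cap\{\hat b_y=0\})\le\theta_y+16\,\Ex d_y .
\end{equation}

\step{Step 5: Bound the tracking error $R$.} We claim that, for $z\in Z$,
\begin{equation}\label{eq:track}
\epsilon_z\le\Pr(W_z)+C(\Ex d_z+\Var\beta_z).
\end{equation}
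If $\Ex\beta_z\le1/32$, then Markov's inequality and the independence of $\beta_z$ and $b_z$ give $\Pr(W_z)\ge1/4\ge\epsilon_z$. Suppose instead that $\Ex\beta_z>1/32$. The event $\{b_z=1,s_{x_z}=0\}$ is contained in $W_z$. On $\{b_z=0,s_{x_z}=1\}$ we have $d_z\ge\beta_z$, so either $\beta_z\le1/64$ or $d_z\ge1/64$. The inequalities of Chebyshev and Markov give \eqref{eq:track}.

Put $\xi_y=\frac12b_y-\frac32(1-b_y)$, so that $\Ex e^{\xi_y}<1$. For a fixed $U_0\subseteq J_2$, the guess $\hat b_y(U_0)$ depends only on earlier bits. Successive conditioning gives $\Ex\exp(\sum_y\hat b_y(U_0)\xi_y)\le1$. Summing over all $U_0$ yields $\Ex\exp(\sum_y\hat b_y\xi_y)\le2^{n'}$. By Jensen's inequality and \eqref{eq:fp},
\[
\sum_y\Pr(\hat b_y=b_y=1)\le2n'+24\Delta .
\]
Together with \eqref{eq:theta}, \eqref{eq:fn}, \eqref{eq:track}, and Lemma~\ref{lem:moments}(ii), this gives $R\le C(n'+\Delta+\E)$. Substituting \eqref{eq:Delta}, we get
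\[
n'+R\le C(n'+\Lambda)+C\sqrt{(n'+R)\Lambda}.
\]
Thus $n'+R\le C(n'+\Lambda)$. Since $n'<|G|$, it follows that
\begin{equation}\label{eq:Delta2}
\Delta\le C\Big(\Lambda+\sqrt{|G|\Lambda}\Big).
\end{equation}

\step{Step 6: Count information.} Let $H$ denote entropy in bits, and let $h$ be the binary entropy function. Each $j\in J_2$ either has $\Pr(s_j=1)<7/16$ or tracks a type in $Z$. In both cases $H(s_j\mid b_Z)\le h(7/16)$. Hence $H(U\mid b_Z)\le h(7/16)|G|$.

Let $\bar\epsilon$ be the average of $\Pr(\hat b_y\ne b_y)$ over $y\in G$. Each guess is determined by $U$, $b_Z$, and the earlier bits in $G$. The chain rule and the concavity of $h$ give $H(b_G\mid U,b_Z)\le|G|h(\bar\epsilon)$. Consequently,
\[
|G|=H(b_G\mid b_Z)\le H(U\mid b_Z)+H(b_G\mid U,b_Z)\le|G|\big(h(7/16)+h(\bar\epsilon)\big).
\]
Since $h(7/16)<1$, this forces $\bar\epsilon\ge c$. On the other hand, \eqref{eq:theta}, \eqref{eq:fp}, \eqref{eq:fn}, and \eqref{eq:Delta2} give
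\[
|G|\bar\epsilon\le C\Big(\Lambda+\sqrt{|G|\Lambda}\Big).
\]
So $|G|\le C\Lambda$. As $m-|J|\le|G|$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{The last two alternatives}

Lemma~\ref{lem:main} accounts for $N-1$ of the $N+1$ alternatives. The next lemma accounts for the remaining two.

\begin{lemma}\label{lem:last}
If $m=N-1$, the target is $\rho^*$, and $|J|\le m+1$, then $\E\ge c$.
\end{lemma}

\begin{proof}
Here $D_0=\emptyset$. Put $\eta=1/25$. Call $D$ \emph{accurate} if $\E(D)\le\eta^2$ and $\ell_y(D)\ge1/2$ for every $y$. Suppose that $\E$ is below a sufficiently small absolute constant. By Markov's inequality and Lemma~\ref{lem:moments}(iii), more than $7/8$ of all sets $D$ are accurate. So some accurate set contains $\{y_1,y_2\}$. Moreover, the family $\mathcal F$ of accurate sets not containing $\{y_1,y_2\}$ has more than $\frac58 2^m$ members.

Say that a possibly empty $S\subseteq J$ \emph{fits} $D$ if $M(D,S)<1/4$.

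\step{Step 1: Some element of $J$ belongs to no fitting set.} Use $g$ and $g_0$ from the proof of Lemma~\ref{lem:moments}. We have
\[
\tfrac32m-\sqrt\E\le\Ex g\le g_0+\tfrac12(2m-g_0),
\]
so $g_0\ge m-2\sqrt\E$. For an accurate $D$ containing $\{y_1,y_2\}$, we have $2m\rho'(F\cup a,f)\le\eta$. Thus the rankings with $f$ above all of $Y\cup J$ have mass at most $\eta$.

The rankings with $f$ above all of $Y$ but below some element of $J$ therefore have mass at least $m-2\sqrt\E-\eta\ge(m+1)/2$. Hence some $j^*\in J$ is above $f$ in a subset of these rankings of mass at least $1/2$. If $j^*\in S$, then $M(D,S)\ge1/2$ for every $D$.

\step{Step 2: At least two sets fit each $D\in\mathcal F$.} By \eqref{eq:M}, some $S$ has $M(D,S)\le4\eta$. Also, $2m\rho'(F^-\cup a,a)\le\eta$. Because compositions are nonempty, there is $j\in J$ such that the rankings in which $\{j\}$ beats $F^-$ have mass at most $\eta$. The same bound holds for $F\supseteq F^-$. So $S\cup\{j\}$ and $S\setminus\{j\}$ both have misassigned mass at most $5\eta<1/4$.

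\step{Step 3: No set fits two members of $\mathcal F$.} Let $D,D'\in\mathcal F$ and $y\in D'\setminus D$. Consider the rankings of type $y$ that are active at $D$. Each is misassigned at $(D,S)$ if $S$ beats $\{f\}$, and at $(D',S)$ otherwise. Hence $M(D,S)+M(D',S)\ge\ell_y(D)\ge1/2$.

\smallskip
The three steps give $\frac54 2^m<2|\mathcal F|\le2^{|J|-1}\le2^m$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the lower bound}

Let $2\le n\le N$. In both cases of the theorem, every admissible $X$ has some $a\in\A_N$ with $|X(a)|\le n$. The datasets of Section~\ref{sec:data} depend on neither $X$ nor $a$.

If $n\le N-2$, take $m=\min\{2n,N-1\}$ and the target $\rho$. Lemma~\ref{lem:main} and \eqref{eq:scale} give $\delta\ge c2^{-K}(m-n)/m^2$. When $m=2n$, we have $(m-n)/m^2=1/(4n)$. Otherwise $m=N-1<2n$, and
\[
\frac{m-n}{m^2}\ge\frac{N+1-n}{6n(N+1)}.
\]
Either case gives the required bound.

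If $n\in\{N-1,N\}$ and $N\ge3$, take $m=N-1$ and the target $\rho^*$. Lemma~\ref{lem:last} and \eqref{eq:scale} give $\delta\ge c2^{-K}/N^2$. This suffices because $\frac1n-\frac1{N+1}\le C/N^2$.

For $n=N=2$, we use the example of LSS. Let $y$ and $z$ split $\{y,z\}$ equally. Let each $a\in\A_N$ take everything from $\{y,a\}$, nothing from $\{z,a\}$, and exactly the share of $z$ from $\{y,z,a\}$. Complete the dataset as in Section~\ref{sec:data}.

Suppose a model with $|X(a)|=2$ reproduces these four menus. Its support contains rankings with $y\succ z$ and $z\succ'y$. The menu $\{y,a\}$ gives $x\in X(a)$ with $x\succ y$. On $\{y,z,a\}$, the element $x$ is never available, so the other element $x'$ must satisfy $x'\succ'z$. Every composition then gives $a$ a positive share in $\{z,a\}$, a contradiction. By compactness, the squared error on the four menus is at least an absolute constant. Dividing by $|\D|<2^{K+2}$ completes the proof. \qed

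\subsection{Proof of Theorem \ref{thm:tv}}

(i) Extend a distribution rationalizing the atomic data by putting one element of $X(a_0)$ at the top of every ranking and another at the bottom. On $D\cup a_0$, offer the first with probability $t=\rho(D\cup a_0,a_0)$ and the second otherwise. This matches the share of $a_0$. For $D\neq\emptyset$, write $p_y=\rho(D,y)$ and $q_y=\rho(D\cup a_0,y)$. The distance is
\[
\sum_{y\in D}\big((1-t)p_y-q_y\big)_+\le(1-t)\sum_{y\in D}(p_y-q_y)=(1-t)t\le\tfrac14 .
\]

(ii) We may assume $\varepsilon<1/4$. Put $n=|X(a_0)|$. Since $n\ge2$, taking $\gamma$ small also makes $N$ large. Let $\rho(D,y)=1/|D|$ on atomic menus. Draw independent fair signs $\sigma_{D,y}$. Set $\rho(D\cup a_0,y)=1/|D|$ if $\sigma_{D,y}=1$, and $\rho(D\cup a_0,y)=0$ otherwise. Every realization belongs to $\P$.

Fix a distribution $\mu$ over rankings of $\A_A\cup X(a_0)$. Let $t_D(\mu)$ be the least distance on $D\cup a_0$ attainable by varying $\lambda$. Let $L$ be the set of $y\in D$ chosen from $D$ with $\mu$-probability at most $1/(\varepsilon|D|)$. Then $|L|\ge(1-\varepsilon)|D|$. Let $q^S$ be the vector of atomic shares when the composition is $S$.

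Total variation bounds the discrepancy on each of the two subsets of $L$ determined by the signs. Adding these two bounds gives
\[
2t_D(\mu)\ge\frac{|\{y\in L:\sigma_{D,y}=1\}|}{|D|}-\max_S\sum_{y\in L}\sigma_{D,y}q_y^S .
\]
There are fewer than $2^n$ vectors $q^S$, and each has $\sum_{y\in L}(q_y^S)^2\le1/(\varepsilon|D|)$. The standard bound on the expected maximum of random signed sums gives
\[
\Ex\,t_D(\mu)\ge\frac{1-\varepsilon}4-\sqrt{\frac n{\varepsilon|D|}} .
\]
For small $\gamma$, the average of the right side over nonempty $D$ is at least $1/4-\varepsilon/2$. The variables $t_D(\mu)\in[0,1]$ are independent. By Hoeffding's inequality, their average is at least $1/4-3\varepsilon/4$, except with probability at most $\exp(-c\varepsilon^22^N)$.

It remains to handle all $\mu$ at once. Sample $O(N/\varepsilon^2)$ rankings from $\mu$, and apply Hoeffding's inequality to the at most $3^{N+n}$ pairs consisting of a menu of underlying alternatives and a subset of it. Some sample has an empirical distribution within total variation $\varepsilon/4$ of $\mu$ on every such menu. Replacing $\mu$ by this distribution changes each $t_D$ by at most $\varepsilon/4$. There are only $\exp(O(\varepsilon^{-2}N^2\log N))$ possible empirical distributions. For large $N$, a union bound gives one choice of signs that works for all of them, and hence for every $\mu$. \qed

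\end{document}
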